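\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\THR}{THR}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
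\newcommand{\cP}{\mathcal{P}}
\newcommand{\ui}{{\underline{i}}}
\newcommand{\uj}{{\underline{j}}}

\title{Stable real $K$-theory by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dotto proved that the real trace map identifies the stable real $K$-theory of a split square zero extension with real topological Hochschild homology, for rings with antistructure in which $2$ is invertible. We give a short proof. Averaging over $\Z/2$ shows that the geometric fixed points of both sides vanish, and after this the involutions can be forgotten. We need no equivariant additivity theorem, no delooping of real $K$-theory and no $L$-theory. An appendix proves the remaining non-equivariant statement.
\end{abstract}

\section*{Introduction}

Dundas and McCarthy showed in \cite{DM94} that the stabilization of $K(A\ltimes M)$ in the bimodule $M$ is topological Hochschild homology. For rings with an antistructure, Hesselholt and Madsen \cite{HM} refined both theories to $\Z/2$-equivariant ones, $\KR$ and $\THR$. The main theorem of Dotto's thesis \cite{Dot12} compares the refinements. For every antistructure on a ring $A$ containing $\frac12$ and every twisted bimodule $M$, it says that the map
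\[\colim_n\Omega^{2n,n}\widetilde{\KR}(A\ltimes M(S^{2n,n}))\longrightarrow\THR(A;M(S^{1,1}))\]
defined by the real trace is a $\Z/2$-equivalence. We prove this statement, in the same generality, as Theorem \ref{main}.

The proof in \cite{Dot12} makes each step of the classical argument equivariant. It needs an equivariant model for relative $\KR$, an abelian group model for $\THR$, equivariant theorems on products and triangular matrices, deloopings by the sign representation, and the real additivity and delooping theorems of the unpublished manuscript \cite{HM}. The later paper \cite{Dot16} develops an equivariant calculus of functors, and identifies the derivative of $\KR$ of Wall antistructures with real MacLane homology. Harpaz, Nikolaus and Shah have announced a general theory of real trace methods for Poincar\'e $\infty$-categories (see the introduction of \cite{QS21}), which to our knowledge has not yet appeared.

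Our proof rests on one observation. The fixed points of $S^{2n,n}$ are only $(n-1)$-connected. But the eigenspaces of an involution on a simplicial $\Z[\frac12]$-module are retracts, so those of $M(S^{2n,n})$ are $(2n-1)$-connected. A one-line calculation with forms carries this excess connectivity over to real $K$-theory (Proposition \ref{key}), and it is equally visible in the definition of $\THR$ (Proposition \ref{THRfree}). It makes the geometric fixed points of both sides vanish, and a map between such spectra is an equivalence as soon as it is one non-equivariantly. What is left is the classical theorem. We prove that too, in the appendix, which a reader who grants it can skip.

From \cite{Dot12} we take only definitions. Besides general homotopy theory and the basic properties of B\"okstedt's construction, we quote four results, none of which involves a duality. They are Waldhausen's additivity theorem with its standard companions, Morita invariance of $\THH$, the Pirashvili--Waldhausen description of $\THH$, and the comparison of the diagonal and the codiagonal of a bisimplicial set.

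Several ingredients are known. Dotto, Moi, Patchkoria and Reeh \cite{DMPR21} obtained the vanishing for $\THR$ from their description of $\THR$ by norms. Lifting forms along nilpotent ideals is classical, cf.\ \cite{Wal73}, and the vanishing for stable $\KR$ is what one expects from the identification of the geometric fixed points of $\KR$ with $L$-theory \cite{CDH}. A proof along those lines would need that identification, nilinvariance of $L$-theory, and a comparison with the $S^{2,1}_\bullet$-construction. Proposition \ref{key} replaces all three. The statements of Lemmas \ref{split} and \ref{SS} are due to Hesselholt and Madsen (for the second see also \cite{Pog17}), and we include proofs.

\section{Review of real $K$-theory and $\THR$}

\subsection{Real spectra and stabilization}\label{spectra}

Let $G=\Z/2$. We write $S^{1,1}$ and $S^{2,1}$ for the spheres of the sign and the regular representation, and $S^{2n,n}=(S^{2,1})^{\wedge n}$. A \textbf{real} set or space is a simplicial one with degreewise involutions that reverse the order of faces and degeneracies. Its realization is $G$-homeomorphic to that of the subdivision $[k]\mapsto X_{2k+1}$, where $G$ acts simplicially and fixed points are formed degreewise. A map is $r$-connected if its homotopy fibers are $(r-1)$-connected. Our simplicial spaces are good, so realization preserves the connectivity of spaces and of maps. Sequential colimits are homotopy colimits.

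A \textbf{real spectrum} $E$ is a sequence of pointed $G$-spaces with $G$-maps $S^{2,1}\wedge E_n\to E_{n+1}$. Real spectra model genuine $G$-spectra, and $\Omega^\infty E=\colim\Omega^{2n,n}E_n$. The geometric fixed points $\Phi E$ have homotopy groups $\colim_n\pi_{\ast+n}(E_n^G)$, and there is a natural cofiber sequence \cite{LMS86}
\begin{equation}\label{isotropy}
E_{hG}\longrightarrow E^G\longrightarrow\Phi E.
\end{equation}

\begin{defn}
A real spectrum $E$ is \textbf{free} if $\Phi E\simeq\ast$. This holds if $E_n^G$ is $(2n-1)$-connected for all $n\geq1$.
\end{defn}

\begin{lemma}\label{free}
Free real spectra are closed under homotopy fibers, homotopy colimits, $\Omega^{2,1}$, and smash products with $G$-CW-complexes. A map of free real spectra that is an equivalence of underlying spectra is a $G$-equivalence.
\end{lemma}
\begin{proof}
The functor $\Phi$ is exact and preserves homotopy colimits and smash products. The second claim follows from \eqref{isotropy}.
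\end{proof}

Let $F$ be a functor from finite pointed sets to pointed $G$-spaces or to real spectra. For a degreewise finite pointed real set $U$, let $F(U)=|F(U_\bullet)|$ with the diagonal action. Let $\widetilde F(U)$ be the homotopy fiber of $F(U)\to F(\ast)$, where we collapse the contractible part coming from $U=\ast$. The maps $u\mapsto x\wedge u$ induce $S^{2,1}\wedge\widetilde F(U)\to\widetilde F(S^{2,1}\wedge U)$. The \textbf{derivative} of $F$ is the real spectrum
\[\partial F=\{\widetilde F(S^{2n,n})\}_{n\geq0},\qquad\text{respectively}\qquad\partial F=\colim_n\Omega^{2n,n}\widetilde F(S^{2n,n}).\]
We use the same notation when there is no $G$-action.

\subsection{Antistructures and twistings}

An \textbf{antistructure} $(A,L,\alpha)$ consists of a ring $A$, a right $A\otimes A$-module $L$ with underlying $A$-modules $L_t$ and $L_s$, and an additive involution $\alpha$ of $L$ exchanging the two module structures. One requires that $L_t$ be finitely generated projective and that $a\mapsto\alpha(-)\cdot(a\otimes1)$ be a bijection $A\to\hom_A(L_t,L_s)$. Then $DP=\hom_A(P,L_s)$ is a duality on the category $\cP_A$ of finitely generated projective right modules. The equivalent category $\cD\cP_A$ of triples $(P,Q,Q\cong DP)$ has a \textbf{strict} duality, meaning that $D^2=\id$.

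A \textbf{twisting} of an $A$-bimodule $M$ is an additive involution $J$ of $L_t\otimes_AM$ exchanging its two $A$-module structures. It defines the antistructure $(A\ltimes M,\,L\oplus L_t\otimes_AM,\,\alpha\oplus J)$. We fix these data, and \emph{except in the appendix we assume that $2$ is invertible in $A$}.

For an abelian group $N$ and a pointed set $U$ put $N(U)=N\otimes(\Z[U]/\Z[\ast])$. Let
\[C_U=\cD\cP_{A\ltimes M(U)},\qquad C=C_\ast=\cD\cP_A.\]
As in \cite{Dot12}, we use small models that are strictly functorial in $U$. If $U$ has an involution $\omega$ we give $C_U$ the diagonal duality $D\omega_\ast$, which is that of the twisting $J\otimes\omega$, and call it $D$ again. The base change functors $s\colon C\to C_U$ and $\pi\colon C_U\to C$ commute with $D$, and $\pi s=\id$.

A \textbf{bimodule} over an additive category $\cB$ is a biadditive functor $N\colon\cB^{op}\times\cB\to Ab$. A duality on $N$ is a natural involution $N(x,y)\to N(Dy,Dx)$. The category $\cB\ltimes N$ has the objects of $\cB$ and morphism groups $\cB(x,y)\oplus N(x,y)$, where two elements of $N$ compose to zero. We regard $M$ as the bimodule $M(P,Q)=\hom_A(P,Q\otimes_AM)$ over $C$. Then
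\begin{equation}\label{hom}
C_U(sP,sQ)=C(P,Q)\oplus M(P,Q)(U),
\end{equation}
so $C\ltimes M(U)$ is a full subcategory of $C_U$. The second summand is the kernel of $\pi$, hence is preserved by $D$. For $U=S^0$ the dual of $f\in M(P,Q)$ is $\lambda\mapsto J\circ(\alpha\lambda\otimes M)\circ f$. With this duality $M$ is the bimodule called $M^J$ in \cite{Dot12}.

\subsection{Real $K$-theory}

Let $\cE$ be an exact category. An object of $S^{2,1}_k\cE$ is a diagram $X=(X_{abc})$ in $\cE$, indexed by the poset of triples $0\leq a\leq b\leq c\leq k$, such that $X_{abc}=0$ if $a=b$ or $b=c$, and such that
\begin{equation}\label{four}
0\to X_{abc}\to X_{abd}\to X_{acd}\to X_{bcd}\to0
\end{equation}
is exact for all $a\leq b\leq c\leq d$. A strict duality on $\cE$ induces one on $S^{2,1}_k\cE$ by $(DX)_{abc}=D(X_{k-c,k-b,k-a})$. It acts on the nerve of the subcategory $iS^{2,1}_k\cE$ of isomorphisms by dualizing and reversing strings. This makes
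\[\cK(U)=|iS^{2,1}_\bullet C_U|\]
a $G$-space. By definition $\KR(A\ltimes M(U))=\Omega^{2,1}\cK(U)$, and \textbf{stable real $K$-theory} is
\[\widetilde{\KR}^S(A\ltimes M)=\colim_n\Omega^{2n,n}\Omega^{2,1}\widetilde{\cK}(S^{2n,n})\simeq\Omega^\infty\Omega^{2,1}\partial\cK.\]

\subsection{The real spectrum $\THR$}

Let $\cB$ be an additive category with strict duality and $N$ a bimodule with duality. Let $I$ be the category of the sets $\{1,\dots,i\}$, $i\geq0$, and injections. For $\ui\in I^{k+1}$ put $S^{\ui}=S^{i_0}\wedge\dots\wedge S^{i_k}$ and
\[V(\ui)=\bigvee_{c_0,\dots,c_k}N(c_0,c_k)(S^{i_0})\wedge\cB(c_1,c_0)(S^{i_1})\wedge\dots\wedge\cB(c_k,c_{k-1})(S^{i_k}).\]
The real spectrum $\T[k](\cB;N)$ has $m$-th space
\[\hocolim_{\ui\in I^{k+1}}\Omega^{\ui}(V(\ui)\wedge S^{2m,m}).\]
The involution applies the dualities, reverses the order of the factors numbered $1,\dots,k$, and reverses the coordinates of each $S^{i_l}$. Accordingly, it conjugates the morphisms of $I$ by the order reversing permutations. With the Hochschild faces and degeneracies these spectra form a real object, whose realization we denote by $\T(\cB;N)$. The $G$-space $\THR(\cB;N)$ is its $0$-th space. Real objects in the variables $\cB$ and $N$ are treated degreewise, and $\THR(A;M(U))$ means $\THR(C;M(U))$. The spectrum $\T(\cB)=\T(\cB;\hom)$ comes from a dihedral object, so its circle action is a $G$-map $S^{1,1}_+\wedge\T(\cB)\to\T(\cB)$.

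The underlying spectrum of $\T(\cB;N)$ is B\"okstedt's $\THH$. Non-equivariantly \cite[Ch.~4]{DGM13}
\begin{equation}\label{smash}
\T[k](\cB;N)\simeq\bigvee_{c_0,\dots,c_k}HN(c_0,c_k)\wedge H\cB(c_1,c_0)\wedge\dots\wedge H\cB(c_k,c_{k-1}).
\end{equation}
In particular the assembly map $U\wedge\T(\cB;N)\to\T(\cB;N(U))$ is an underlying equivalence.

\section{The $S^{2,1}_\bullet$-construction of a square zero extension}

\subsection{Elementary diagrams}

Let $R$ be a ring, $P\in\cP_R$ and $0<b<c\leq k$. The \textbf{elementary diagram} $P[b,c]\in S^{2,1}_k\cP_R$ has the value $P$ at the triples $(a',b',c')$ with $a'<b\leq b'<c\leq c'$, with identity maps between them, and is zero elsewhere. These diagrams are the degeneracies of $P\in S^{2,1}_2\cP_R=\cP_R$. If $Z$ is any diagram of $R$-modules that vanishes on triples with a repeated entry, then
\begin{equation}\label{yoneda}
\hom(P[b,c],Z)=\hom_R(P,Z_{0bc}).
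\end{equation}
Indeed, $(0,b,c)$ is the least element of the support, and a larger triple outside the support lies above $(b,b,c)$ or $(0,c,c)$. Thus $P[b,c]$ is projective among such diagrams.

\begin{lemma}\label{split}
Every $X\in S^{2,1}_k\cP_R$ is a finite direct sum of elementary diagrams.
\end{lemma}
\begin{proof}
We use induction on the number of non-zero entries. Each $X_{abc}$ is a quotient of $X_{0bc}$, so if $X\neq0$ there is a lexicographically least $(b,c)$ with $P=X_{0bc}\neq0$. For $a'<b\leq b'<c\leq c'$ consider
\[X_{0bc}\longrightarrow X_{0b'c}\longrightarrow X_{0b'c'}\longrightarrow X_{a'b'c'}.\]
By minimality $X_{0bb'}=X_{0a'c'}=0$. Hence \eqref{four} shows that the first two maps are split injective and that the third is bijective. So $P[b,c]\to X$ is objectwise split injective. Its cokernel lies in $S^{2,1}_k\cP_R$ and has fewer non-zero entries. The cokernel is therefore a sum of elementary diagrams, hence projective, and the extension splits.
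\end{proof}

For diagrams $X,Y$ in $C$ we write $M(X,Y)$ for the group of natural maps $X\to Y\otimes_AM$.

\begin{cor}\label{basechange}
The functor $(S^{2,1}_kC)\ltimes M(U)\to S^{2,1}_kC_U$ is an equivalence of categories for every finite pointed set $U$.
\end{cor}
\begin{proof}
It is fully faithful by \eqref{hom}. A projective module is determined up to isomorphism by its reduction modulo a nilpotent ideal, so $P\cong s\pi P$ for all $P\in C_U$. Thus the essential image contains the elementary diagrams, and Lemma \ref{split} applies.
\end{proof}

\subsection{The fixed points of $\widetilde{\cK}(U)$}

The following is the main step. Notice that it assumes nothing about the fixed points of $U$.

\begin{prop}\label{key}
If the underlying space of $U$ is $(r-1)$-connected, $r\geq1$, then $\widetilde{\cK}(U)^G$ is $r$-connected. In particular $\partial\cK$ is free.
\end{prop}
\begin{proof}
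Subdivide in the $S^{2,1}_\bullet$-direction and in the $U$-direction, so that $U_\bullet$ is a simplicial $G$-set. Fix an odd $k$ and put $\cB=S^{2,1}_kC$ and $\cB_q=S^{2,1}_kC_{U_q}$. Realization preserves connectivity and fixed points commute with homotopy fibers, so it suffices to show that
\begin{equation}\label{level}
\big|[q]\mapsto|i\cB_q|^G\big|\longrightarrow|i\cB|^G
\end{equation}
is $(r+1)$-connected.

A \textbf{form} is an isomorphism $\varphi\colon X\to DX$ with $D\varphi=\varphi$. An isometry $(X,\varphi)\to(X',\varphi')$ is an isomorphism $g$ with $Dg\circ\varphi'\circ g=\varphi$. A fixed string of $2l+1$ isomorphisms amounts to its first $l$ arrows together with its middle arrow, which is a form. Hence $|i\cB|^G$ is the classifying space of the groupoid of forms in $\cB$, and likewise for $\cB_q$.

By Corollary \ref{basechange}, every form in $\cB_q$ is isometric to some $(X,\varphi+\nu)$, where $(X,\varphi)$ is a form in $\cB$ and $\nu=D\nu$ lies in $N_q=M(X,DX)(U_q)$. For every $v\in N_q$ we have
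\begin{equation}\label{average}
D(1+\varphi^{-1}v)\circ\varphi\circ(1+\varphi^{-1}v)=\varphi+v+Dv.
\end{equation}
Taking $v=\nu/2$ shows that $(X,\varphi+\nu)$ is isometric to $(X,\varphi)$. As $\pi s=\id$, the functor $s$ is a bijection on isometry classes. Choosing representatives in $\cB$ gives equivalences
\[\coprod_{[X,\varphi]}B\Aut_{\cB_q}(X,\varphi)\stackrel{\simeq}{\longrightarrow}|i\cB_q|^G\]
which are simplicial in $q$. By \eqref{average} again, the split surjection $\Aut_{\cB_q}(X,\varphi)\to\Aut_{\cB}(X,\varphi)$ has kernel isomorphic to $N_q^-=\{v\in N_q\mid Dv=-v\}$. So the homotopy fiber of \eqref{level} over $(X,\varphi)$ is $B|N^-_\bullet|$.

The projection $\frac12(1-D)$ makes $N_\bullet^-$ a retract of $N_\bullet$, whose homotopy groups are $\widetilde H_\ast(U;M(X,DX))$. These vanish below degree $r$, so $B|N^-_\bullet|$ is $r$-connected. For the last claim take $U=S^{2n,n}$ and $r=2n$.
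\end{proof}

\subsection{The underlying space of $\cK(U)$}

Let $S^{(p)}_\bullet$ be the diagonal of the $p$-fold iterate of Waldhausen's $S_\bullet$-construction. An object of $S^{(2)}_k\cE$ is a diagram $(Y_{ab,cd})$, indexed by $a\leq b$ and $c\leq d$ in $[k]$. Define a simplicial functor
\[\delta\colon S^{(2)}_\bullet\cE\longrightarrow S^{2,1}_\bullet\cE,\qquad(\delta Y)_{abc}=Y_{ab,bc}.\]
The sequence \eqref{four} for $\delta Y$ is exact, being spliced from two short exact sequences along $Y_{ab,cd}$.

\begin{lemma}\label{SS}
The map $\delta\colon|iS^{(2)}_\bullet\cE|\to|iS^{2,1}_\bullet\cE|$ is a non-equivariant equivalence.
\end{lemma}
\begin{proof}
A $k$-simplex of the codiagonal $\overline WZ$ of a bisimplicial set $Z$ is a family of bisimplices on $[0,t]\times[t,k]$, for $0\leq t\leq k$, that agree on overlaps. Restriction defines a weak equivalence $\operatorname{diag}Z\to\overline WZ$ \cite{CR05}. Applying this in each nerve degree gives $|iS^{(2)}_\bullet\cE|\simeq|i\overline WS_\bullet S_\bullet\cE|$.

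The quadruples $a\leq b\leq c\leq d$ in $[k]$ form a distributive lattice. As a category it is generated by the steps that raise one entry by one, subject to the commutativity of the squares formed by such steps. Each step and each square lies in one of the pieces $b\leq t\leq c$. Hence an object of $(\overline WS_\bullet S_\bullet\cE)_k$ is a diagram $(Y_{ab,cd})$ on this lattice that satisfies the vanishing and exactness conditions of $S_\bullet$ in each pair of indices.

So $\delta$ factors through $\overline WS_\bullet S_\bullet\cE$, and the resulting functor to $S^{2,1}_\bullet\cE$ is degreewise an equivalence. An inverse sends $X$ to the images of the middle maps in \eqref{four},
\[Y_{ab,cd}=X_{abd}/X_{abc}\cong\ker(X_{acd}\to X_{bcd}).\]
The first description gives exactness in $(c,d)$, and the second gives exactness in $(a,b)$.
\end{proof}

\section{Two properties of $\THR$}

\subsection{The fixed points of $\THR$}

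We use two standard estimates \cite[\S\S2--3]{Ada84}. Let $Z$ be an $a$-connected pointed $G$-space with $Z^G$ $a'$-connected. For a representation $W$, the space $(\Omega^WZ)^G$ is $\min\{a-\dim W,\,a'-\dim W^G\}$-connected, and the same estimate holds for maps. The map $Z\to\Omega^\infty\Sigma^\infty Z$ is $(2a+1)$-connected, and $\min\{a,2a'+1\}$-connected on fixed points.

\begin{prop}\label{THRfree}
Let $\cB$ be a $\Z[\frac12]$-linear additive category with strict duality and $N$ a bimodule with duality, or let $(\cB,N)$ be a real object in such pairs. Then
\begin{enumerate}
\item[i)] $\T(\cB;N)$ is free,
\item[ii)] $\THR(\cB;N)\to\Omega^\infty\T(\cB;N)$ is a $G$-equivalence.
\end{enumerate}
\end{prop}

Part ii) is B\"okstedt's approximation argument. It serves only to state the main theorem in terms of spaces.

\begin{proof}
Fixed points and geometric fixed points of spectra commute with realization, and $\Omega^\infty$ commutes with the realization of connective spectra. A free spectrum with connective underlying spectrum has connective fixed points, by \eqref{isotropy}. After subdividing, it is therefore enough to prove both claims for $\T[2k+1](\cB;N)$ and a single pair $(\cB,N)$. The fixed points of its $m$-th space are the homotopy colimit of the spaces $(\Omega^{\ui}(V(\ui)\wedge S^{2m,m}))^G$ over the fixed category $(I^{2k+2})^G$.

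Let $\cI_r\subset I^{2k+2}$ be the full subcategory of tuples with all entries at least $2r$. Let $\mu$ be the equivariant functor that adds $r$ elements at both ends of every entry. For any $x\in I^{2k+2}$, the natural maps $y\to\mu y\leftarrow\mu x$ contract the category $x/\cI_r$ of arrows $x\to y$. The same works in the fixed category. So we may form the homotopy colimits over $\cI_r$ and $\cI_r^G$. Taking $x=0$ shows that these two categories are contractible.

An object of $\cI_r^G$ has the form $\ui=(i_0,i_1,\dots,i_k,i_{k+1},i_k,\dots,i_1)$, and
\[V(\ui)^G\cong\bigvee_{c_0,\dots,c_k}N(c_0,Dc_0)(S^{i_0})^G\wedge\bigwedge_{l=1}^k\cB(c_l,c_{l-1})(S^{i_l})\wedge\cB(Dc_k,c_k)(S^{i_{k+1}})^G.\]
The two outer factors are the fixed points of linear involutions on simplicial $\Z[\frac12]$-modules. By averaging they are retracts of these modules, so they are $(i_0-1)$-connected and $(i_{k+1}-1)$-connected. Put
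\[d=\dim S^{\ui},\qquad h=i_0+\dots+i_{k+1},\qquad d'=\dim(S^{\ui})^G=h-\lfloor i_0/2\rfloor-\lfloor i_{k+1}/2\rfloor.\]
Then $V(\ui)$ is $(d-1)$-connected, $V(\ui)^G$ is $(h-1)$-connected, and
\begin{equation}\label{ineq}
2h\geq d\geq h\geq d'+2r.
\end{equation}
Hence $(\Omega^{\ui}(V(\ui)\wedge S^{2m,m}))^G$ is $\min\{2m-1,\,m+2r-1\}$-connected. Taking $r=m$ shows that the $m$-th space has $(2m-1)$-connected fixed points. This proves i).

For ii), call a map highly connected if its connectivity is bounded below by a function of $r$ that tends to infinity. For $G$-maps we ask this on fixed points as well. For $\ui\in\cI_r$ let $E_{\ui}=\Omega^{\ui}\Sigma^\infty V(\ui)$. By the two estimates and \eqref{ineq}, the map
\begin{equation}\label{approx}
\Omega^{\ui}(V(\ui)\wedge S^{2m,m})\longrightarrow\Omega^\infty(E_{\ui}\wedge S^{2m,m})
\end{equation}
is highly connected. A morphism of $\cI_r$ induces a map $E_{\ui}\to E_{\uj}$ that is highly connected on underlying spectra, because $\Sigma^{-i}\Sigma^\infty Q(S^i)\to HQ$ is $i$-connected for every abelian group $Q$. For a morphism of $\cI_r^G$ the same holds on fixed points by \eqref{isotropy}, since $\Phi E_{\ui}$ and $\Phi E_{\uj}$ are $(2r-1)$-connected.

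Thus all maps in our diagrams over $\cI_r$ and $\cI_r^G$ are highly connected. As these categories are contractible, the inclusion of a term with $\ui\in\cI_r^G$ into the homotopy colimit is highly connected too. This inclusion and \eqref{approx} commute with the structure maps in $m$, and the targets of \eqref{approx} form an $\Omega$-spectrum. Letting $r$ grow shows that $\T[2k+1](\cB;N)$ is an $\Omega$-spectrum.
\end{proof}

\subsection{$\THR$ of the $S^{2,1}_\bullet$-construction}

We have $S^{2,1}_0\cE=S^{2,1}_1\cE=0$ and $S^{2,1}_2\cE=\cE$. With $S^{2,1}=\Delta[2]/\partial\Delta[2]$, the inclusion of the $2$-simplices is a $G$-map
\[e\colon S^{2,1}\wedge\T(C_U)\longrightarrow\T(S^{2,1}_\bullet C_U).\]

\begin{prop}\label{deloop}
The map $e$ is a $G$-equivalence.
\end{prop}
\begin{proof}
Both sides are free, so we may forget the involution, assume that $U$ is a set, and argue as in \cite{DM96}. Morita invariance says that $\THH$, with any coefficients, is unchanged on passing to a full subcategory whose finite direct sums give all objects up to isomorphism (\cite{DM96}, \cite[\S5]{BM12}). By Lemma \ref{split} we may therefore replace $S^{2,1}_kC_U$ by its full subcategory of elementary diagrams.

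By \eqref{yoneda}, the diagrams with a given $(b,c)$ form a copy of $C_U$, and a non-zero map $P[b,c]\to P'[b',c']$ forces $b'\leq b$ and $c'\leq c$. So a summand of \eqref{smash} is trivial unless all its objects have the same $(b,c)$. Hence $\bigvee_{0<b<c\leq k}\T(C_U)\to\T(S^{2,1}_kC_U)$ is an equivalence. This map is $e$ in simplicial degree $k$.
\end{proof}

\section{The real trace map}

\subsection{Definition of the comparison map}

Let $\cB$ be an additive category with strict duality. Sending a string of isomorphisms $(f_1,\dots,f_k)$ to $(f_1\cdots f_k)^{-1}\wedge f_1\wedge\dots\wedge f_k\in V(0,\dots,0)$ defines a $G$-map $|i\cB|\to\THR(\cB)$, cf.\ \cite{DO19}. Applied to $S^{2,1}_\bullet C_U$ it gives the \textbf{real trace}
\[\tr\colon\cK(U)\longrightarrow\THR(S^{2,1}_\bullet C_U).\]
On objects this is $X\mapsto\id_X$, so it represents the weak map of \cite[\S5.3]{Dot12}.

The inclusions of $C$ and $M$ into $C\ltimes M\subset C_{S^0}$ induce $\T(C;M)\to\T(C_{S^0})$. The circle action extends this to a $G$-map on $S^{1,1}_+\wedge\T(C;M)$ whose composite with $\pi$ is trivial. We obtain
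\[j\colon S^{1,1}_+\wedge\T(C;M)\longrightarrow\widetilde\T(C_{S^0})\longrightarrow\partial\T(C_-).\]
Let $\gamma\colon S^{1,1}_+\wedge\T(C;M)\to S^{1,1}\wedge\T(C;M)\to\T(C;M(S^{1,1}))$ be the projection followed by the assembly map. Using Proposition \ref{deloop} we get maps of real spectra
\begin{equation}\label{zigzag}
\Omega^{2,1}\partial\cK\xrightarrow{\,e^{-1}\tr\,}\partial\T(C_-)\xleftarrow{\ j\ }S^{1,1}_+\wedge\T(C;M)\xrightarrow{\ \gamma\ }\T(C;M(S^{1,1})).
\end{equation}

\begin{rem}
In \cite[\S5.3]{Dot12} the trace is followed by the projection onto the part of $\T(C\ltimes M)$ with exactly one factor $M$. This part is identified with $S^{1,1}_+\wedge\T(C;M)$ by cyclic permutation, and then $\gamma$ is applied. The projection is left inverse to $j$, so on derivatives this composite is $\gamma j^{-1}$. Here $\T(C;M)$ is identified with its own derivative in $M$ by the assembly maps, which are $G$-equivalences by Lemma \ref{free} and Proposition \ref{THRfree}. Thus \eqref{zigzag} is the comparison map of Dotto's theorem.
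\end{rem}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(A,L,\alpha)$ be an antistructure with $2$ invertible in $A$, and let $J$ be a twisting of an $A$-bimodule $M$. Then $j$ and $\gamma j^{-1}e^{-1}\tr$ are $G$-equivalences. Hence the real trace induces a $G$-equivalence
\[\widetilde{\KR}^S(A\ltimes M)\simeq\THR(A;M(S^{1,1})).\]
\end{theorem}

Recall that the classical trace of a split-exact category $\cE$ is defined by the same formula on strings of isomorphisms, as
\[K(\cE)=\colim_p\Sigma^{-p}\Sigma^\infty|iS^{(p)}_\bullet\cE|\longrightarrow\colim_p\Sigma^{-p}\T(S^{(p)}_\bullet\cE)\stackrel{\simeq}{\longleftarrow}\T(\cE).\]
The following non-equivariant statement is proved in the appendix.

\begin{theorem}[\cite{DM94}, \cite{Hes94}, \cite{McC97}]\label{classical}
For any ring $A$ and bimodule $M$, the map $j$ is an equivalence of spectra, and so is the composite
\[\partial K(C_-)\xrightarrow{\ \tr\ }\partial\T(C_-)\xrightarrow{\ j^{-1}\ }S^1_+\wedge\T(C;M)\longrightarrow S^1\wedge\T(C;M).\]
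\end{theorem}

\begin{proof}[Proof of \ref{main}]
The first spectrum in \eqref{zigzag} is free by Proposition \ref{key}. The other three are free by Proposition \ref{THRfree} and the closure properties of Lemma \ref{free}. By that lemma we may forget the involutions.

The functor $\delta$ sends the degeneracy of $P\in S_1S_1C_U$ indexed by $1\leq b,c\leq k$ to $P[b,c]$ if $b<c$, and to $0$ otherwise. Together with the naturality of the trace, this gives a commutative diagram
\[\xymatrix{
\partial|iS^{(2)}_\bullet C_-|\ar[r]^-{\tr}\ar[d]_\delta&\partial\T(S^{(2)}_\bullet C_-)\ar[d]_\delta&S^1\wedge S^1\wedge\partial\T(C_-)\ar[l]_-\simeq\ar[d]\\
\partial\cK\ar[r]^-{\tr}&\partial\T(S^{2,1}_\bullet C_-)&S^2\wedge\partial\T(C_-)\ar[l]_-e^-\simeq}\]
The right vertical map collapses one of the two non-degenerate $2$-simplices of $S^1\wedge S^1$, so it is an equivalence. The left one is an equivalence by Lemma \ref{SS}. The spaces $|iS^{(p)}_\bullet C_U|$ form an $\Omega$-spectrum for $p\geq1$ \cite[1.5.3]{Wal85}, so the top row is the double suspension of the derivative of the classical trace. Theorem \ref{classical} now shows that $j$ and $\gamma j^{-1}e^{-1}\tr$ are underlying equivalences. For the last claim apply $\Omega^\infty$ and Proposition \ref{THRfree}\,ii).
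\end{proof}

\section{Appendix: the non-equivariant theorem}

We prove Theorem \ref{classical}. The ideas are those of \cite{DM94,DM96,Hes94,McC97}. The two exact sequences in Lemma \ref{zero} come from \cite{DGM13}. Applying additivity to categories of cyclic diagrams is close to the approach of \cite{HNS24}.

\subsection{Stabilization by the $S_\bullet$-construction}

There are no involutions from now on, and we take $C=\cP_A$. We use the following facts.
\begin{enumerate}
\item[(W)] The $K$-theory spectrum of an exact category can be computed from the simplicial sets $\Ob S^{(p)}_\bullet$, and is invariant under exact equivalences. A short exact sequence $F'\to F\to F''$ of exact functors gives $F_\ast=F'_\ast+F''_\ast$ on $K$-groups \cite[1.3.2, 1.4.1, 1.4.2]{Wal85}.
\item[(PW)] For a bimodule $N$ over an additive category $\cB$, the maps $\Sigma^\infty_+\cB(x,y)\to H\cB(x,y)$ induce an equivalence (\cite{PW92}, \cite[\S4.2.4]{DGM13})
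\[\Big|[k]\mapsto\bigvee_{c_k\to\dots\to c_0}HN(c_0,c_k)\Big|\stackrel{\simeq}{\longrightarrow}\T(\cB;N).\]
\end{enumerate}

Let $\cB$ run through the categories $S_{k_1}\cdots S_{k_p}C$, each with the bimodule $M$ of natural maps $x\to y\otimes_AM$. If $\cB$ is split-exact, choosing splittings writes every object of $S_k\cB$ as a sum of degeneracies $x[b]$, $1\leq b\leq k$, of objects $x\in\cB$. Maps $x[b]\to Z$ are maps $x\to Z_{0b}$. So $S_k\cB$ is again split-exact, and the proofs of \ref{basechange} and \ref{deloop} apply with $x[b]$ in place of $P[b,c]$. They give equivalences
\[(S^{(p)}_kC)\ltimes M(U)\simeq S^{(p)}_kC_U,\qquad S^1\wedge\T(\cB;M)\simeq\T(S_\bullet\cB;M).\]

Let $F(\cB;M)$ be a functor to spectra that is trivial for $\cB=0$. Let $\partial F(\cB;M)$ be the derivative of $U\mapsto F(\cB;M(U))$, and put
\[F^{st}=\colim_p\Sigma^{-p}|F(S^{(p)}_\bullet C;M)|.\]
Thus $\T^{st}\simeq\T(C;M)$. The fiber $\widetilde F$ is also the cofiber of the zero section, so both operations are homotopy colimits, and they commute. Below, spaces are pointed by the zero object.

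\begin{lemma}\label{zero}
The inclusion of the $0$-simplices $\T[0]^{st}\to\T^{st}$ is an equivalence.
\end{lemma}
\begin{proof}
Let $Z_k(\cB;M)$ be the category of diagrams
\[x=(c_k\stackrel{f_k}{\longrightarrow}\cdots\stackrel{f_1}{\longrightarrow}c_0,\ m\in M(c_0,c_k)),\]
with the termwise exact sequences, and let $z_k=\Sigma^\infty\Ob Z_k$. Then $\partial z_k\simeq\bigvee_{c_k\to\dots\to c_0}HM(c_0,c_k)$. So $\partial z_0\simeq\T[0]$, and $|\partial z_\bullet|\simeq\T$ by (PW). It suffices to show that the degeneracy $\sigma\colon Z_0\to Z_k$ induces an equivalence $\partial z_0^{st}\to\partial z_k^{st}$ for all $k\geq1$. As $Z_k$ commutes with $S_\bullet$, we have $z_k^{st}\simeq K(Z_k(C;M))$ by (W). It is therefore enough to show, for every $M$, that $\sigma$ induces an isomorphism on the groups
\[\widetilde K_\ast(Z_k)=\ker\big(K_\ast(Z_k(C;M))\to K_\ast(Z_k(C;0))\big).\]

The functor $\rho(x)=(c_k,mf_1\cdots f_k)$ satisfies $\rho\sigma=\id$. Let $w(x)$ be the diagram
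\[c_k\xrightarrow{(1,f_k)}c_k\oplus c_{k-1}\xrightarrow{1\oplus f_{k-1}}\cdots\xrightarrow{1\oplus f_1}c_k\oplus c_0,\qquad m\circ\mathrm{pr}_2\in M(c_k\oplus c_0,c_k).\]
The graphs of the composites $c_k\to c_l$ define an admissible monomorphism $\sigma\rho(x)\to w(x)$. The second projections define an admissible epimorphism $w(x)\to x$. Both are the identity in position $k$. So the cokernel of the first and the kernel of the second vanish in position $k$, and as exact functors of $x$ they factor through $Z_k(C;0)$. They act as zero on $\widetilde K_\ast(Z_k)$, and additivity gives $(\sigma\rho)_\ast=w_\ast=\id$ there.
\end{proof}

Let $\Gamma\subset i(\cB\ltimes M)$ be the subgroupoid whose morphisms are the automorphisms $1+m$. It is the disjoint union of the abelian groups $M(c,c)$. Put $B(\cB;M)=\Sigma^\infty|\Gamma|$.

\begin{lemma}\label{unipotent}
The inclusion induces an equivalence $B^{st}\to K(\cP_{A\ltimes M})$.
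\end{lemma}
\begin{proof}
Fix a nerve degree $q$. Consider the category of strings of $q$ isomorphisms in $C\ltimes M$, whose morphisms are the commutative ladders with rungs in $C$. Applying $\Ob S^{(p)}_\bullet$ to it gives the $q$-simplices of the nerve of $i((S^{(p)}_\bullet C)\ltimes M)$. The full subcategory of strings $(1+m_1,\dots,1+m_q)$ is the exact category $Z_0(C;M^q)$, and it gives the $q$-simplices of the nerve of $\Gamma$. A string $(f_l+m_l)$ is isomorphic to one in the subcategory, through the composites of the $f_l$. So the inclusion is an exact equivalence, and (W) applies.
\end{proof}

\subsection{The derivative of the trace}

\begin{proof}[Proof of \ref{classical}]
Put $\Theta(\cB;M)=\T(\cB\ltimes M)$. By \eqref{smash}, its spectrum of $k$-simplices $\Theta[k]$ splits according to the number of factors $M$. For the bimodule $M(S^n)$ the terms with at least two such factors are $(2n-1)$-connected, so they vanish in the derivative. The terms with exactly one form the free cyclic object on $\T[\bullet](\cB;M)$, whose realization is $S^1_+\wedge\T(\cB;M)$ \cite[\S7.1]{Lod92}. Hence $j\colon S^1_+\wedge\T\to\partial\Theta$ is an equivalence. In the same way $\T[0]\simeq\partial\Theta[0]$.

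Let $\Lambda$ be the suspension spectrum of the cyclic nerve of $\Gamma$, and $\Lambda[0]$ that of its $0$-simplices. On $\Gamma$ the trace factors as $B\to\Lambda\to\Theta$, where the second map comes from a map of cyclic objects. The inclusions of the $0$-simplices and the circle actions give a commutative diagram
\[\xymatrix{
\partial B\vee\partial\Lambda[0]\ar[r]\ar[d]&\partial\Lambda\ar[d]&S^1_+\wedge\partial\Lambda[0]\ar[l]\ar[d]\\
\partial B\vee\partial\Theta[0]\ar[r]&\partial\Theta&S^1_+\wedge\partial\Theta[0]\ar[l]}\]
Modulo their values at $M=0$, the functors $B$, $\Lambda$, $\Lambda[0]$ and $\Theta[0]$ are wedges over the objects $c$. Consider the summands belonging to $N=M(c,c)(S^n)$. The map $\Lambda[0]\to\Theta[0]$ becomes the canonical map $\Sigma^\infty N\to HN$, which is $2n$-connected. So the outer vertical maps are equivalences.

Next, $(x_0,\dots,x_k)\mapsto(\sum x_l;x_1,\dots,x_k)$ identifies the cyclic nerve of $N$ with $N\times N(S^1)$. The top left map comes from the inclusion $N(S^1)\vee N\to N\times N(S^1)$. The orbit of a vertex $x$ under the circle is the edge $(0,x)$. So the top right map comes from the map $S^1_+\wedge N\to N\times N(S^1)$ whose components are the projection and the assembly map. Both maps are homology isomorphisms below degree $2n$. Hence the top row consists of equivalences.

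Now apply $(-)^{st}$. The bottom right map is the restriction of $j$ to $S^1_+\wedge\T[0]$, so it becomes an equivalence by Lemma \ref{zero}. Then so does the middle vertical map, and hence the bottom left one. By Lemmas \ref{zero} and \ref{unipotent}, this says that
\[(\tr,j|_{S^0})\colon\partial K(C_-)\vee\T(C;M)\longrightarrow\partial\T(C_-)\]
is an equivalence. So the trace maps $\partial K(C_-)$ by an equivalence to the cofiber of $j|_{S^0}$, which is $S^1\wedge\T(C;M)$.
\end{proof}

\end{document}
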